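\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fii}{\mathfrak i}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\vect}{\mathfrak{vect}}
\newcommand{\svect}{\mathfrak{svect}}
\newcommand{\csvect}{\mathfrak{csvect}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ssec}[1]{\par\medskip\noindent\textbf{#1.}\ }

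\begin{document}

\title[Maximal subalgebras of vectorial Lie superalgebras]{Maximal subalgebras of the simple vectorial Lie superalgebras: the non-graded case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{17B66, 17B65, 17A70}
\keywords{maximal subalgebra, Lie superalgebra, polynomial vector field}

\begin{abstract}
A structure theorem is proved for arbitrary subalgebras of the infinite dimensional simple Lie superalgebras of polynomial vector fields, the five exceptional ones included. Every proper subalgebra lies in one that is defined by conditions at one point, or glues two points, or preserves a proper birational subalgebra of the superalgebra of functions. For $\vect(m|n)$ the first type is reduced to three geometric families and almost simple algebras. Maximal subalgebras that cannot be detected by Taylor expansion at any point are constructed.
\end{abstract}

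\maketitle

\section*{Introduction}

\ssec{0.1. Dynkin's problem for vector fields}
Dynkin \cite{D} described the maximal subalgebras of the classical Lie algebras. Shchepochkina \cite{Sh} took up the same question for linear Lie superalgebras. Her answer has two parts: a few types of subalgebras that serve as containers for the others, and conditions under which the containers are maximal. We give an answer of this form for the other large family of simple Lie superalgebras, the infinite dimensional vectorial ones with polynomial coefficients. These form ten series and five exceptions \cite{K2}, \cite{Sh2}. For vector fields the question goes back to S.~Lie.

Two classes of maximal subalgebras have been studied. Cantarini and Kac \cite{CK} classified the open maximal subalgebras of the formal completions. Leites and Shchepochkina \cite{LS} described maximal $\mathbb Z$-graded subalgebras. They point out that gradedness is an essential restriction, and leave the general case open.

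Both works examine a subalgebra through its Taylor expansions at one point. For a proper subalgebra $L$ of a simple vectorial Lie superalgebra $\fg$ there are two cases.

1) At some point, $L$ is not dense in the formal completion of $\fg$. Then its associated graded algebra at that point is proper, and the methods of \cite{CK} and \cite{LS} apply.

2) $L$ is dense at every point. Then $L$ and $\fg$ have the same completions and the same associated graded algebras, so these methods give no information.

Case 2) does occur. Our Main Theorem describes it for all the simple ambient algebras at once: either $L$ glues the formal neighborhoods of two points, or it preserves a proper subalgebra of functions with the same ring of fractions. The typical example consists of the fields that stay regular when a divisor is added at infinity. If there is only one even coordinate, case 2) is impossible.

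For $\fg=\vect(m|n)$ we also analyze case 1). Describing all primitive Lie superalgebras is a wild problem \cite{LS}. We show, however, that those which are not almost simple preserve a volume form up to constant factors, so they all lie in one family of containers.

Like the Main Theorem of \cite{Sh}, ours is a structure theorem and not a list up to conjugacy. We do not list the closed subalgebras of the completions, and we prove maximality only for the families of Table~2. We do not know whether a gluing of two points can be maximal.

In \S1 we state the results. In \S2 we study the action on the underlying affine space, and in \S3 we lift the conclusions to the superalgebra. \S4 deals with $\vect(m|n)$. Main Theorem is proved in \S5.

\ssec{0.2. Comparison with the purely even case}
Razmyslov \cite{R} constructed Lie polynomials that act on $\vect(m)$ as multiplications by functions, and used them to recover an affine variety from its Lie algebra of vector fields. The idea of producing functions from brackets is his. The purely even statements of \S2 are close to his results, and we use them only as a first step. Our tensors vanishing on the diagonal are modeled on the differentiators of Billig and Futorny \cite{BF}. We obtain them by counting dimensions, since an unknown subalgebra contains no explicit elements.

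The super case has two further difficulties. The adjoint module is usually not a module over functions, and a subalgebra of functions on the underlying space need not lift to an invariant subalgebra of superfunctions. These are overcome in \S3 and \S5 respectively, without considering the fifteen families one by one.

\ssec{0.3. Related results}
Stabilizers of subvarieties in Lie algebras of vector fields are studied in \cite{HM}. Families of maximal subalgebras of $\vect(m)$ are given in \cite{CP}, \cite{CPT}. Bell and Buzaglo \cite{BB} proved that every infinite dimensional subalgebra of $\vect(1)$ has finite codimension.

\section{Notation, background and main statements}

\ssec{1.1. Basics}
The ground field is $\C$. Subalgebras and ideals of superalgebras are homogeneous with respect to parity, and subalgebras of functions contain $1$. Let $m\ge1$, $n\ge 0$, and set
$$
\cO=\C[t_1,\dots,t_m],\qquad \cF=\cO[\theta_1,\dots,\theta_n],\qquad T=\vect(m|n)=\Der\cF,
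$$
where the $\theta_j$ are odd. Let $K$ be the field of fractions of $\cO$. A \emph{point} is a point $q\in\C^m$, and $\fm_q\subset\cO$ is its ideal.

The $\cO$-module $T$ is free with basis $\theta^I\partial_{t_a}$, $\theta^I\partial_{\theta_j}$. The coordinates of a field in this basis are its \emph{coefficients}. Differential operators have polynomial coefficients, and their order refers to the variables $t$ only.

For $f\in\cF$ put $\bar f=f|_{\theta=0}$. For $x\in T$ let $\bar x\in\vect(m)$ be the derivation $a\mapsto\overline{x(a)}$ of $\cO$. It is zero for odd $x$, and $\overline{x(f)}=\bar x(\bar f)$ for even $x$. The \emph{reduction} $\bar L$ of a subalgebra $L\subset T$ is thus a Lie subalgebra of $\vect(m)$.

Let $\hat L_q$ be the closure of $L$ in the $\fm_q$-adic completion of $T$. It is linearly compact. The image of $x\in L$ in $\hat L_q$ is denoted by $x_q$. A subalgebra $L\subset\fg$ is \emph{dense} if $\hat L_q=\hat\fg_q$ for \emph{every} point $q$.

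\ssec{1.2. The ambient algebras}
Throughout, $\fg\subset\vect(m|n)$ has the following two properties.

(A1) $\fg$ is simple, and every $\hat\fg_q$ is topologically simple.

(A2) $\fs=\bar\fg$ is one of the Lie algebras $\vect(m)$, $\svect(m)$ ($m\ge2$), $\fh(m)$ ($m\ge4$), $\fk(m)$ ($m\ge3$) of all, divergence-free, Hamiltonian, or contact polynomial fields.

The polynomial forms of all the infinite dimensional simple vectorial Lie superalgebras have these properties in their standard realizations, see \cite{K2}, \cite{CK}. Table~1 lists them in the notation of \cite{K2}. A regrading does not change the subalgebras, so one realization of each algebra suffices.

\medskip
\begin{center}
\textbf{Table 1}\\[4pt]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
$\fg$ & $\fs$\\
\hline
$W$, $S$, $HO$, $SHO$, $SHO^\sim$, $KO$, $SKO$, $SKO^\sim$, & \\
$H(2|n)$, $K(1|n)$, & $\vect(m)$ or $\svect(m)$\\
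$E(1|6)$, $E(3|6)$, $E(3|8)$, $E(4|4)$, $E(5|10)$ & \\
\hline
$H(m|n)$, $m\ge4$ & $\fh(m)$\\
\hline
$K(m|n)$, $m\ge3$ & $\fk(m)$\\
\hline
\end{tabular}
\end{center}

\ssec{1.3. Three constructions}
We consider the following subalgebras of $\fg$.

\emph{Type 1 (one point).} The subalgebra $\{x\in\fg\mid x_q\in\fL\}$, where $\fL$ is a proper closed subalgebra of $\hat\fg_q$.

\emph{Type 2 (two points).} The subalgebra $\{x\in\fg\mid\psi(x_q)=x_{q'}\}$, where $q\ne q'$ and $\psi\colon\hat\fg_q\to\hat\fg_{q'}$ is a continuous isomorphism.

\emph{Type 3 (a birational model).} The subalgebra $\{x\in\fg\mid x(\cA)\subset\cA\}$. Here $\cA\subset\cF$ is a subalgebra with $\bar\cA\ne\cO$, and inverting its even non-nilpotent elements gives $K[\theta]$.

\ssec{1.4. Theorem (Main Theorem)}
{\it Let $\fg$ satisfy {\rm(A1)} and {\rm(A2)}.

$1^\circ$ The subalgebras of types $1$, $2$, $3$ are proper, and every proper subalgebra of $\fg$ is contained in one of them. In particular, every maximal subalgebra is of one of these types.

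$2^\circ$ If $m=1$, every proper subalgebra is contained in a subalgebra of type $1$.}

\medskip
Heading $2^\circ$ applies to $W(1|n)$, $S(1|n)$, $K(1|n)$ and $E(1|6)$.

To describe type 1 in $\vect(m|n)$ we need some notation. For an even $h\in\cF$, put
$$
\Div_hx=\Div x+x(h),\qquad \csvect_h=\{x\in T\mid\Div_hx\in\C\}.
$$
These are the fields that preserve the volume form $e^h\mathrm{vol}$ up to a constant factor.

Let $\fL$ be a closed transitive algebra of formal fields at $q$, with isotropy subalgebra $\fL_0$. It is \emph{primitive} if $\fL_0$ is maximal in $\fL$. It is \emph{almost simple} if $\fS\subset\fL\subset\Der\fS$ for a topologically simple $\fS$. The formula $\chi(x)=\overline{\Div x}(q)$ defines a character of $\fL_0$, equal up to sign to the supertrace on $\fL/\fL_0$.

\ssec{1.5. Theorem}
{\it Let $L\subset T=\vect(m|n)$ be a subalgebra with $\fL=\hat L_q\ne\hat T_q$. Then one of the following holds.

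{\rm a)} $L$ preserves the ideal of a smooth connected closed subsupervariety $Z\ne\C^{m|n}$.

{\rm b)} $L$ preserves a nontrivial formal foliation at $q$.

{\rm c)} $L\subset\csvect_h$ for an even polynomial $h$.

{\rm d)} $\fL$ is primitive and almost simple, and $\chi\ne0$ on $\fS\cap\fL_0$.}

\medskip
In case d) the infinite dimensional pairs $(\fL,\fL_0)$ are among those classified in \cite{CK}. The finite dimensional pairs lead back to the problem of \cite{Sh}.

\ssec{1.6. Theorem}
{\it The subalgebras of Table~$2$ are maximal in $\vect(m|n)$. Those in the last line are dense.}

\medskip
\begin{center}
\textbf{Table 2}\\[4pt]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
 & subalgebra & conditions & type\\
\hline
1 & fields tangent to $Z$ & $Z$ as in 1.5 a) & 1\\
\hline
2 & $\csvect_h$ & $m\ge2$, $h$ any even polynomial & 1\\
\hline
3 & $\Der\cO(Y)[\theta]$ & $Y$ smooth, irreducible, affine; $\C^m\subset Y$ open; & 3\\
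 & & $Y\setminus\C^m$ a smooth irreducible divisor & \\
\hline
\end{tabular}
\end{center}

\ssec{1.7. Examples}
Varieties $Y$ as in line 3 exist for every $m\ge2$. The formulas $x=t_1$, $z=t_1t_2$, $y=t_2(t_1t_2-1)$ identify $\C^2$ with the complement of the line $x=0$, $z=1$ in the surface $xy=z(z-1)$. Let $Y$ be the product of this surface and $\C^{m-2}$.

The standard volume form extends to this $Y$ without zeros. The algebra $E(5|10)$ consists of the divergence-free fields and the closed $2$-forms on $\C^5$. Its bracket is given by the Lie derivative and the exterior product, so the elements regular on $Y$ form a subalgebra. This subalgebra is dense, since it contains the elements with potentials regular on $Y$. It is proper, since $\partial_{t_1}(y)=t_2^2$ has a pole. Thus case 2) of the Introduction occurs for an exceptional algebra as well.

\section{The reduction of a dense subalgebra}

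In this section $\fl$ is a dense subalgebra of $\fs$. It has the same linear isotropy algebras as $\fs$. We say that $\fl$ \emph{satisfies} $(*)$ if it preserves no subalgebra of $\cO$ other than $\C$ and $\cO$. Repeated coordinate indices are summed over.

We will often use the following remark. If a Lie algebra of vector fields is transitive at $q$, then a nonzero invariant space of functions or tensor fields contains an element that does not vanish at $q$. Indeed, a suitable derivative lowers the order of vanishing.

\ssec{2.1. Lemma}
{\it {\rm 1)} If $\omega$ is a nonzero $\cO$-linear map from $\vect(m)$ to a free $\cO$-module of finite rank, then $\dim\omega(\fl)=\infty$.

{\rm 2)} An $\fl$-invariant subalgebra $A\ne\C$ of $\cO$ has transcendence degree $m$. For every $q$ it contains a function $a$ with $da(q)\ne0$. If it contains a nonzero ideal of $\cO$, then $A=\cO$.

{\rm 3)} If $\fl$ contains the image of a nonzero differential operator $Q\colon\cO\to\vect(m)$, then $\fl$ satisfies $(*)$. In particular, $\fs$ satisfies $(*)$.}

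\begin{proof}
1) A finite dimensional space $\omega(\fl)$ would be closed, so it would contain $\omega(\fs)$. But the fields of $\fs$ take arbitrary values on any finite set of points.

2) The remark above, applied to $dA$, gives the second assertion. On a dense open set the equations $da=0$, $a\in A$, define an integrable distribution. It is invariant under the isotropy algebras and is not the whole tangent bundle. The only nonzero proper invariant distribution is the contact one, which is not integrable. Hence our distribution is zero. Finally, the largest ideal of $\cO$ contained in $A$ is $\fl$-invariant, so it is $0$ or $\cO$.

3) Let $A\ne\C$ be invariant. By 2), for some $a\in A$ the scalar operator $Q'\colon f\mapsto Q(f)(a)$ is nonzero. Its image lies in $A$, and so do the images of its iterated commutators with elements of $A$. The differentials of these elements span the cotangent space at a general point. So one of the commutators is multiplication by a nonzero function. Now apply the last assertion of 2).
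\end{proof}

\ssec{2.2. Tensors vanishing on the diagonal}
Let $L$ be dense in $\fg$; this includes the case of $\fl\subset\fs$. Regard $u=\sum x_i\otimes y_i\in L_{\bar0}\otimes L_{\bar0}$ as the vector-valued polynomial $\sum x_i(t)\otimes y_i(t')$. Let $N_k$ be the space of those $u$ that vanish to order at least $k$ on the diagonal $t=t'$. The \emph{leading term} $\ell$ of $u\in N_k$ is its component of degree $k$ in $z=t'-t$, with coefficients depending on $t$.

All our computations use one rule. A derivative of $u\in N_k$ of order less than $k$ vanishes on the diagonal. A derivative of order $k$ is computed there from $\ell$: differentiation of the $x_i$ acts as $-\partial_z$, and differentiation of the $y_i$ acts as $\partial_z$.

\ssec{2.2.1. Lemma}
{\it Let $L^{(d)}$ be the space of even elements of $L$ with coefficients of degree at most $d$. There is $c>0$ such that $\dim L^{(d)}\ge cd^m$ for large $d$. Moreover, $N_k\ne0$ for every $k$.}

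\begin{proof}
In the standard grading, the positive part of $\fs$ is generated by finitely many homogeneous elements. Choose even elements of $L$ whose reductions have these generators as lowest terms. Their brackets of length at most $j$ have degree $O(j)$. The lowest terms of reductions of linear combinations of these brackets fill the components of $\fs$ of degrees $1,\dots,j$. The total dimension of these components grows like $j^m$.

For fixed $k$, membership in $N_k$ imposes $O(d^m)$ linear conditions on $L^{(d)}\otimes L^{(d)}$. The dimension of this space is at least $c^2d^{2m}$.
\end{proof}

\ssec{2.3. Lemma}
{\it If a dense subalgebra $L\subset\fg$ contains the image of a nonzero differential operator $\cO\to T$, then $L=\fg$.}

\begin{proof}
Let $\mathcal D_s$ be the space of differential operators $\cO\to T$ of order at most $s$. It is a finitely generated $\cO$-module under right multiplication. The operators with image in $L$ form a submodule $\mathcal M_s$.

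Fix $Q\in\mathcal M_s$. The map $x\mapsto\ad x\circ Q$ from $\fg$ to $\mathcal D_{s+1}/\mathcal M_{s+1}$ vanishes on $L$. It is continuous in every $\fm_q$-adic topology. By density and Krull's intersection theorem it is zero. Hence the sum of the images of all operators in $\bigcup_s\mathcal M_s$ is a nonzero ideal of $\fg$ contained in $L$.
\end{proof}

Let $\cP=\cO[\xi_1,\dots,\xi_m]=\bigoplus\cP_j$ be the algebra of symbols, so that $\cP_1=\vect(m)$. Let $C=\bigoplus C_j$ be its $\C$-subalgebra generated by $\fl$. For $\fs=\fk(m)$, let $\cH$ be the contact distribution.

\ssec{2.4. Lemma}
{\it Let $\fl$ satisfy $(*)$. Let $E=\cP_j$ if $\fs\ne\fk(m)$, and $E=\Gamma(S^2\cH)$ if $\fs=\fk(m)$. Let $E'\subset E$ be a nonzero $\fl$-invariant subspace. If $E'$ is preserved by an $\cO$-linear operator which is not a constant scalar, then $E'=E$.}

\begin{proof}
Let $B$ be the algebra of all $\cO$-linear operators on $E$ that preserve $E'$. It is an $\fl$-module. Suppose $\dim B<\infty$. By density $B$ is then an $\fs$-module, and it is trivial because $\fs$ is simple and infinite dimensional. The fibers $E(q)$ are irreducible under the isotropy algebras, so $B=\C$, contrary to the hypothesis. Thus $\dim B=\infty$.

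We claim that the image $B(q)$ of $B$ in $\End E(q)$ is $\C$ or $\End E(q)$. This is clear for $m=1$. Otherwise $B(q)$ is normalized by a simple Lie algebra, $\mathfrak{sl}$ or $\mathfrak{sp}$, acting irreducibly on $E(q)$. So $B(q)$ has zero radical and only one simple factor. It therefore determines a decomposition of the module $E(q)$ into a tensor product. A tensor product of two nontrivial modules over a simple Lie algebra is reducible \cite{D}, and the claim follows.

Hence $KB$ is $K$ or a full matrix algebra over $K$. So $B$ is a prime ring with a polynomial identity, and its center is $A=B\cap\cO$. If the center of such a ring is a field, the ring is finite dimensional over it \cite{Ro}. Therefore $A\ne\C$, and $A=\cO$ by $(*)$.

Thus $E'$ is an $\cO$-submodule. Its image in each fiber is nonzero and invariant under the isotropy algebra, so $E'=E$.
\end{proof}

\ssec{2.5. Lemma}
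{\it If $\fs\ne\fk(m)$ and $\fl$ satisfies $(*)$, then $C_j=\cP_j$ for all large $j$.}

\begin{proof}
Put $V=\C^m$. The leading terms at $q$ of the elements of $N_k$ form a space $\mathcal E_k(q)$ of forms $\ell^{ab}(z)$ of degree $k$ with values in $V\otimes V$. The diagonal action of $\fl$ preserves $N_k$. Hence $\mathcal E_k(q)$ is invariant under the linear isotropy algebra.

\emph{Step 1: for some $k\ge3$ and some $q$, there is $\ell\in\mathcal E_k(q)$ which is not skew in $a,b$.} Suppose not. By Lemma 2.2.1, choose $k\ge3$ and $q$ with $\mathcal E_k(q)\ne0$. For $m=1$ this is already a contradiction.

For $\fs=\fh(m)$, lower the indices by the symplectic form. Then $\partial_c\ell_{ab}$ is symmetric in $b,c$ and skew in $a,b$. So it vanishes, and $\ell=0$.

There remain $\vect(m)$ and $\svect(m)$ with $m\ge2$. For $u=\sum x_i\otimes y_i$ and $u'=\sum x'_j\otimes y'_j$ in $N_k$, the tensor $\sum[x_i,x'_j]\otimes[y_i,y'_j]$ lies in $N_{2k-2}$. Its leading term is
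$$
\partial_d\ell^{cb}\,\partial_c\ell'^{ad}+\partial_c\ell^{ad}\,\partial_d\ell'^{cb}
-\ell^{cd}\partial_c\partial_d\ell'^{ab}-\ell'^{cd}\partial_c\partial_d\ell^{ab}.
$$
For $\xi\in V^*$ put $X^d(z)=\xi_a\ell^{ad}(z)$, and define $X'$ similarly. Let $DX$ be the Jacobi matrix of $X$. The contraction of the displayed expression with $\xi_a\xi_b$ equals $-2\tr(DX\,DX')$. By our assumption it is zero.

The map $X$ takes values in $V'=\ker\xi$. Fix $z$ with $\xi(z)\ne0$. As $\ell$ runs over $\mathcal E_k(q)$, the operators $DX(z)|_{V'}$ form an $SL(V')$-invariant subspace of $\End V'$. This subspace is isotropic for the trace form, so it is zero. Hence, for fixed $\xi$, the form $X(z)$ is $\xi(z)^k$ times a constant vector. As a polynomial in $\xi$ and $z$, it is therefore divisible by $\xi(z)^2$. But it is linear in $\xi$. So $X=0$ and $\mathcal E_k(q)=0$, a contradiction.

\emph{Step 2.} A field $x$ acts on $\cP$ by
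$$
\rho(x)=x^a\partial_{t_a}-(\partial_{t_c}x^a)\,\xi_a\partial_{\xi_c}.
$$
Take $u=\sum x_i\otimes y_i\in N_k$ from Step 1 and $w_1,\dots,w_{k-2}\in\fl$. The operator
$$
\Theta=\sum_i\rho(x_i)\,\rho(w_1)\cdots\rho(w_{k-2})\,\rho(y_i)
$$
preserves every $C_j$. Each term of its expansion contains $k$ differentiations in $t$, and survives only if all of them fall on $u$. So $\Theta$ is $\cO$-linear and depends $\cO$-linearly on each $w_s$. As an operator in $\xi$ it has order at most $2$, with principal part
$$
-\bigl(\partial_c\partial_d\partial_{w_1}\cdots\partial_{w_{k-2}}\ell^{ab}\bigr)\,\xi_a\xi_b\,\partial_{\xi_c}\partial_{\xi_d}.
$$
By Step 1 this is nonzero at $q$ for suitable $w_s$.

For a linear form $\zeta$ in $\xi$ we get $\Theta(q)\zeta^j=j(j-1)f_2\zeta^{j-2}+jf_1\zeta^{j-1}$. Here $f_1,f_2$ do not depend on $j$, and $f_2\ne0$ for general $\zeta$. So $\Theta\ne0$ on $\cP_j$ for all large $j$. By Lemma 2.1, 1), it is not a constant scalar on $\cP_j$ for some choice of $w_1$. Lemma 2.4 gives $C_j=\cP_j$.
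\end{proof}

\ssec{2.6. Lemma}
{\it If $\fs=\fk(m)$ and $\fl$ satisfies $(*)$, then $\fl=\fs$.}

\begin{proof}
Let $D_0,D_1,\dots,D_{m-1}$ be the standard left-invariant frame on the Heisenberg group $\C^m$. Its coefficients have degree at most $1$, and the $D_a$ with $a\ge1$ span $\cH$. Identify contact fields with their generating functions. Then
$$
\ad f=\omega^{ab}(D_af)D_b+fD_0-(D_0f),
$$
where $(\omega^{ab})_{a,b\ge1}$ is a constant non-degenerate skew matrix. In this proof, $N_k$ and leading terms refer to the scalar polynomials $u=\sum f_i(t)g_i(t')$ with $f_i,g_i\in\fl$. A leading term is a form on the tangent space. We write it in the coordinates $z_0,\dots,z_{m-1}$ given by the frame.

Some leading term has degree at least $4$ in $z_1,\dots,z_{m-1}$. Otherwise each leading term would have a bounded number of coefficients. For $u\in\fl^{(d)}\otimes\fl^{(d)}$ these coefficients have degree $O(d)$, and only $O(d)$ orders of vanishing occur. This gives $(\dim\fl^{(d)})^2=O(d^{m+1})$, contrary to Lemma 2.2.1.

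For $w\in\fl$, the operator $1\otimes\ad w$ maps $N_k$ to $N_{k-1}$. It differentiates the leading term along the field $w$, whose value at a given point is arbitrary. So there are $u\in N_4$ and $u'\in N_2$ whose leading terms $\ell$ and $\ell'$ have nonzero restrictions to $\cH$.

Let $R$ be the associative algebra generated by $\ad\fl$. Let $\pi_a$ be the symbol of $D_a$. Let $E'\subset\Gamma(S^2\cH)$ be the space of those second order symbols of elements of $R$ that do not involve $\pi_0$. It is $\fl$-invariant. It is nonzero, because for $u'=\sum f'_i\otimes g'_i$ the symbol of $\sum\ad f'_i\ad g'_i$ is $-\omega^{ab}\omega^{cd}(\partial_a\partial_c\ell')\pi_b\pi_d$.

For $u=\sum f_i\otimes g_i$ and any differential operator $P$, put $\Phi(P)=\sum\ad f_i\circ P\circ\ad g_i$. Suppose $P$ has order at most $1$. Then four differentiations can fall on $u$ only if both differentiations in $\omega^{ab}(D_af_i)D_b$ do. Such a term contains $\omega^{ab}\partial_a\partial_b\ell=0$. Hence $\Phi(P)=0$.

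If $P$ has order $2$ and symbol $\Sigma$, the same count shows that $\Phi(P)$ has order at most $2$ and symbol
$$
\tau(\Sigma)=-\omega^{ab}\omega^{cd}\bigl(\partial_a\partial_c\Sigma(\partial)\ell\bigr)\pi_b\pi_d.
$$
The operator $\tau$ on $\Gamma(S^2\cH)$ is $\cO$-linear, nonzero, and preserves $E'$. It is traceless, since quartic forms carry no $\mathfrak{sp}$-invariant functional. By Lemma 2.4, $E'=\Gamma(S^2\cH)$.

Choose $P$ of order $2$ with symbol in $E'$, and $y\in\fl$, such that $\Phi(P)y\ne0$. For every $a\in\cO$, the operator $aP$ differs from an element of $R$ by an operator of order at most $1$. Hence $\Phi(aP)\in R$. So $a\mapsto\Phi(aP)y$ is a nonzero differential operator with values in $\fl$, and Lemma 2.3 applies.
\end{proof}

\ssec{2.7. Corollary}
{\it Let $\fl$ satisfy $(*)$.

{\rm 1)} There is a graded ideal $\cI\subset\cP$ such that $\cI^2\subset C$ and $\cP_j\subset C+\cI$ for all large $j$.

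{\rm 2)} The isotropy subalgebra of $\fl$ at $q$ is transitive at every point $q'\ne q$.}

\begin{proof}
Let $\fs\ne\fk(m)$. In 1) take $\cI=0$. If 2) fails, there are covectors $\xi$ at $q$ and $\xi'\ne0$ at $q'$ that agree on $\fl$. Then every element of $C$ has equal values at $(q,\xi)$ and $(q',\xi')$. This contradicts Lemma 2.5.

Let $\fs=\fk(m)$. Then $\fl=\fs$, and 2) is clear. Take $\cI=(\pi_1,\dots,\pi_{m-1})$. The symbol of the field generated by $f$ is $\sigma_f=f\pi_0+\nabla f$, where $\nabla f=\omega^{ab}(D_af)\pi_b$. So $\sigma_f\sigma_1^{j-1}\equiv f\pi_0^j$ modulo $\cI$. The identities
$$
\nabla f\,\nabla g=\sigma_f\sigma_g-\sigma_{fg}\sigma_1,
$$
$$
2a\nabla f\,\nabla g=\nabla(af)\nabla g+\nabla(ag)\nabla f-\nabla a\,\nabla(fg)
$$
show that $\Gamma(S^2\cH)\subset C$. Since $\cO C=\cP$, we get $\cI^2\subset C$.
\end{proof}

\section{From the reduction to the superalgebra}

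\ssec{3.1. Theorem}
{\it If $L\subset\fg$ is dense and $\fl=\bar L$ satisfies $(*)$, then $L=\fg$.}

\medskip
We keep these hypotheses throughout the section. Let $R$ be the unital associative algebra of differential operators on $T$ generated by $\ad L$. It preserves $L$. Let $R_p$ be its subspace of operators of order at most $p$. For $u=\sum x_i\otimes y_i\in L_{\bar0}\otimes L_{\bar0}$ and $P\in R$, put
$$
\Phi_u(P)=\sum\ad x_i\circ P\circ\ad y_i\in R.
$$

\ssec{3.2. Lemma}
{\it Fix $q$ and $N$. Consider the even elements of $L$ with coefficients in $\fm_q^N$. The $\cO$-module generated by their reductions contains $\fm_q^{N'}\vect(m)$ for some $N'$.}

\begin{proof}
Let $\mathfrak M\subset\cF$ be the ideal generated by $\fm_q$ and the $\theta_j$. The elements of $L'=L_{\bar0}\cap\mathfrak M^{N+n}T$ have coefficients in $\fm_q^N$. The space $L'$ has finite codimension in $L_{\bar0}$. It is normalized by all $x\in L_{\bar0}$ with $\bar x(q)=0$.

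By Lemma 2.1, 1), the module $\cO\bar{L'}$ has rank $m$. So the annihilator of $\vect(m)/\cO\bar{L'}$ is a nonzero ideal. This ideal is invariant under the isotropy subalgebra of $\fl$ at $q$. By Corollary 2.7, 2), it has no zeros other than $q$.
\end{proof}

\ssec{3.3. Lemma}
{\it If $u\ne0$, then $\Phi_u(P)y\ne0$ for some $P\in R$ and $y\in L$.}

\begin{proof}
By density it suffices to find such $P$ and $y$ with $\fg$ in place of $L$. The centroid of $\fg$ is a supercommutative division superalgebra of at most countable dimension, so it is $\C$. Hence Jacobson's density theorem applies to the adjoint module.

Choose a homogeneous $y$ with $\sum x_i\otimes[y_i,y]\ne0$. Rewrite this tensor as $\sum x'_j\otimes w_j$, with the $w_j$ linearly independent and $x'_1\ne0$. Choose $w$ with $[x'_1,w]\ne0$. Take $P$ with $Pw_1=w$ and $Pw_j=0$ for $j>1$.
\end{proof}

\ssec{3.4. Lemma}
{\it The space $\gr R=\bigoplus R_p/R_{p-1}$ has a finite decreasing filtration by graded subspaces $F^i$ with the following properties.

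{\rm 1)} Each $F^i$ is stable under left multiplication by the first order symbol of $\ad x$, for $x\in L_{\bar0}$.

{\rm 2)} Each quotient $M=F^i/F^{i+1}$ embeds in a finitely generated graded $\cP$-module, so that this multiplication becomes multiplication by $\bar x$. The embedding is onto in all large degrees.}

\begin{proof}
The symbols of all differential operators on $T$ form a finitely generated $\cP$-module. Let $G^s$ be the submodule of symbols whose image lies in $(\theta)^sT$; then $G^{n+1}=0$. For even $x$, the symbol of $\ad x$ is multiplication by $x(t_a)\xi_a$. It acts on $G^s/G^{s+1}$ as $\bar x$. So the filtration induced on $\gr R$ has quotients which are graded $C$-submodules of finitely generated $\cP$-modules.

Let $U$ be one of these quotients, and put $\tilde U=\cP U$. By Corollary 2.7, 1), the $\cP$-module $\cI^2\tilde U=\cI^2U$ lies in $U$. Refine the filtration by
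$$
U\supset U\cap\cI\tilde U\supset\cI^2\tilde U\supset0.
$$
Each of the first two quotients $M$ is a $C$-submodule of a finitely generated $\cP/\cI$-module. The module $\cP M$ is generated by finitely many homogeneous elements of $M$. Since $\cP_j\subset C+\cI$ for large $j$, it coincides with $M$ in large degrees.
\end{proof}

\ssec{3.5. Proof of Theorem 3.1}
Choose $p_0$ so that, for every quotient $M$ of Lemma 3.4 and every $p\ge p_0$, the component $M_p$ is an $\cO$-module and $M_{p+1}=\cP_1M_p$. By Lemma 2.2.1, take a nonzero $u\in N_{p_0+3}$. For $P\in R_{p_0}$, at most $p_0+2$ differentiations fall on $u$ in $\Phi_u(P)$. So $\Phi_u(R_{p_0})=0$. By Lemma 3.3 there is $y\in L$ such that the map
$$
\varphi\colon R\to L,\qquad\varphi(P)=\Phi_u(P)y,
$$
is nonzero.

Let $p$ be the least integer with $\varphi(R_p)\ne0$; then $p>p_0$. The map $\varphi$ descends to $R_p/R_{p-1}$. Let $i$ be the largest index with $\varphi(F^i_p)\ne0$, and put $M=F^i/F^{i+1}$. Then $\varphi$ induces a nonzero linear map from the $\cO$-module $M_p$ to $L$. Choose $\sigma\in M_p$ with $\varphi(\sigma)\ne0$, and define
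$$
Q\colon\cO\to L,\qquad Q(a)=\varphi(a\sigma).
$$
By Lemma 2.3 it remains to show that $Q$ is a differential operator.

Fix $q$, and let $N'=N'(q)$ be given by Lemma 3.2 for $N=3$. Let $a\in\fm_q^{N'}$. Since $M_p=\cP_1M_{p-1}$ and $M_{p-1}$ is an $\cO$-module, we can write $a\sigma=\sum\bar v_j\sigma_j$. Here $\sigma_j\in M_{p-1}$, and the $v_j\in L_{\bar0}$ have coefficients in $\fm_q^3$. If $P_j\in R_{p-1}$ represents $\sigma_j$, then
$$
Q(a)=\sum_j\varphi(\ad v_j\circ P_j)=\sum_{i,j}\bigl[x_i,[v_j,P_j[y_i,y]]\bigr].
$$
This expression involves at most two derivatives of each $v_j$. So all coefficients of $Q(a)$ vanish at $q$.

The space $\C^m$ is not a countable union of proper subvarieties. Hence one value of $N'$ serves for a Zariski dense set of points $q$. For any $f\in\cO$,
$$
\bigl([\dots[Q,t_{a_1}],\dots,t_{a_{N'}}]f\bigr)(q)=Q\Bigl(f\prod_s(t_{a_s}-q_{a_s})\Bigr)(q).
$$
The right side vanishes on that dense set. So all $N'$-fold commutators of $Q$ with the coordinates are zero, and $Q$ is a differential operator. \qed

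\section{Maximal subalgebras of $\vect(m|n)$}

\ssec{4.1. Modules with a compatible action}
Let $L$ act by derivations on a finitely generated supercommutative algebra which has no nontrivial invariant ideals. Then \emph{every finitely generated module with a compatible $L$-action is projective}.

To see this, localize at a maximal ideal and choose minimal generators of the module. The coefficients of all relations among them generate a proper ideal. Applying $L$ to a relation shows that this ideal is invariant, so it is zero. In particular the module of $1$-forms is projective, and so the algebra is smooth.

\ssec{4.2. Lemma}
{\it If $\fL$ is primitive and not almost simple, it has a nonzero closed ideal $\fii$ such that $\chi$ vanishes on $\fii_0=\fii\cap\fL_0$.}

\begin{proof}
Every nonzero closed ideal $\fii$ satisfies $\fii+\fL_0=\fL$. Suppose that two such ideals $\fii$ and $\fii'$, possibly equal, commute. Then $\fii_0$ is normalized by $\fL_0+\fii'=\fL$, so $\fii_0=0$.

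Otherwise we use the description of semi-simple Lie superalgebras in \cite{K1} and of infinite dimensional primitive ones in \cite[\S1]{CK}. It gives
$$
\fii=\fS\otimes\Lambda\subset\fL\subset\Der\fS\otimes\Lambda+1\otimes\Der\Lambda,
$$
where $\fS$ is simple and $\Lambda$ is a Grassmann algebra without nontrivial $\fL$-invariant ideals. By hypothesis $\Lambda\ne\C$. The subalgebra $\Lambda\fii_0$ is normalized by $\fL_0$. By primitivity it is $\fii_0$ or $\fii$.

If $\Lambda\fii_0=\fii_0$, then $\fL/\fL_0=\fii/\fii_0$ is a $\Lambda$-module with a compatible $\fL_0$-action. Since $\fL=\fii+\fL_0$, sec.~4.1 shows that it is free. The elements of $\fii_0$ act $\Lambda$-linearly. Their supertraces vanish because $\dim\Lambda_{\bar0}=\dim\Lambda_{\bar1}$.

If $\Lambda\fii_0=\fii$, then $\fii_0$ maps onto $\fS$. The kernel acts nilpotently on $\fii$. So $\chi|_{\fii_0}$ comes from a character of $\fS$, and is zero.
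\end{proof}

\ssec{4.3. Proof of Theorem 1.5}
Suppose $L$ preserves a nontrivial ideal of $\cF$, and take a maximal such ideal. The quotient is smooth by sec.~4.1. It is connected, since idempotents generate invariant ideals. This is case a).

Otherwise sec.~4.1 shows that $\cF L$ is a nonzero direct summand of $T$. It is an invariant involutive distribution. If $\cF L\ne T$, we are in case b). Let $\cF L=T$. Then $\fL$ is transitive. A subalgebra strictly between $\fL_0$ and $\fL$ defines an invariant formal foliation, which is again case b).

Let $\fL$ be primitive, and suppose d) fails. By Lemma 4.2, or with $\fii=\fS$ in the almost simple case, $\chi$ vanishes on $\fii\cap\fL_0$ for a nonzero closed ideal $\fii$. So $\chi$ extends to a character $\tilde\chi$ of $\fL=\fii+\fL_0$.

The $\fL$-module of formal functions is coinduced from the trivial $\fL_0$-module. By Shapiro's lemma, the cocycle $x\mapsto\Div x-\tilde\chi(x)$ is a coboundary. Thus $\Div x+x(h)=\tilde\chi(x)$ for an even formal function $h$. For $x\in L$ the function $x(h)$ is therefore a polynomial. Since $\cF L=T$, all first derivatives of $h$ are polynomials, and so is $h$. This is case c). \qed

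\ssec{4.4. Proof of Theorem 1.6}
Let $M$ be a subalgebra from Table~2, and let $L$ be a strictly larger subalgebra of $T$.

\emph{Line 1.} The set $J=\{f\in\cF\mid fT\subset L\}$ is an $L$-invariant ideal containing the ideal of $Z$. It is strictly larger than that ideal, since $L\ne M$. The algebra $M$ induces all vector fields on $Z$, and these preserve no nontrivial ideal. Hence $J=\cF$ and $L=T$.

\emph{Line 2.} Let $\partial_i,\partial_j$ run over all coordinate derivations, even and odd. For $m\ge2$, the formal divergence-free fields are spanned by the standard fields $D_{ij}(g)=\pm\partial_i(g)\partial_j\pm\partial_j(g)\partial_i$. The algebra $M$ contains $e^{-h}D_{ij}(e^hf)$ for all $f\in\cF$. So $\hat M_q$ contains the kernel of $\Div_h$ on formal fields.

Consequently $\Div_h\hat L_q$ is a closed module over this kernel, and it contains a non-constant function. Pass to formal coordinates in which the volume form is standard. By differentiating, and then applying a linear field, we obtain an element of the module with a linear lowest term. The associated graded module then contains all linear functions. Hence it contains all components of divergence-free fields, that is, all polynomials.

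So $L$ is dense. Its reduction contains the image of the nonzero differential operator $f\mapsto e^{-\bar h}D_{12}(e^{\bar h}f)$, formed with $t_1$ and $t_2$. By Lemma 2.1, 3) and Theorem 3.1, $L=T$.

\emph{Line 3.} The algebra $M$ is dense because $\C^m$ is open in the affine variety $Y$. We first show that $\bar L\ne\bar M=\Der\cO(Y)$.

Take a homogeneous $x\in L\setminus M$. After bracketing with some of the $\partial_{\theta_j}$, we may assume that the $\theta$-free part of $x$ has a pole on $Y$. If $x$ is even, then $\bar x\notin\bar M$. If $x$ is odd, then $g=\overline{x(\theta_j)}\notin\cO(Y)$ for some $j$. For a suitable $v\in\bar M$, the reduction $gv$ of $[x,\theta_jv]$ is not in $\bar M$.

Now let $A\ne\C$ be an $\bar L$-invariant subalgebra of $\cO$. Its subspace $\bar MA$ is a nonzero module over the differential operators on $Y$. So it contains $\cO(Y)$, and $A$ itself is such a module. The quotient $\cO/\cO(Y)$ is the simple $\mathcal D$-module attached to the smooth irreducible divisor $Y\setminus\C^m$. Hence $A=\cO(Y)$ or $A=\cO$. The first is impossible, since $\bar L\ne\bar M$. By Theorem 3.1, $L=T$. \qed

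\section{Proof of Main Theorem}

Let $L$ be a proper dense subalgebra of $\fg$. By Theorem 3.1, its reduction $\bar L$ preserves a subalgebra $A$ with $\C\ne A\ne\cO$. We must pass from this property of $\bar L$ to a structure preserved by the whole of $L$.

With $R$ as in \S3, let $\Xi$ be the space spanned by the maps
$$
\lambda\colon\fg\to\cO,\qquad\lambda(x)=\overline{Px}\,(a),\qquad P\in R,\ a\in A.
$$
These maps are given by differential operators, and they send $L$ to $A$.

\ssec{5.1. Lemma}
{\it {\rm 1)} For every $q$, the functionals $x\mapsto\lambda(x)(q)$, $\lambda\in\Xi$, exhaust the continuous dual of $\hat\fg_q$.

{\rm 2)} Each coefficient of a field, regarded as a map $\mu\colon\fg\to\cO$, is a $K$-linear combination of elements of $\Xi$.}

\begin{proof}
1) The common kernel of these functionals is closed and $L$-invariant. By density it is an ideal of $\hat\fg_q$. It is proper by Lemma 2.1, 2), so it is zero by (A1).

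2) The space $\Xi$ has at most countable dimension. Choose a $K$-basis $\lambda_1,\lambda_2,\dots$ of $K\Xi$ from $\Xi$. Suppose $\mu\notin K\Xi$. Then for each $s$, some determinant formed by the values of $\mu,\lambda_1,\dots,\lambda_s$ on $s+1$ elements of $\fg$ is a nonzero polynomial. Choose $q$ outside the zeros of these determinants, and of the denominators needed to express a $\C$-basis of $\Xi$ through the $\lambda_i$. The functional $x\mapsto\mu(x)(q)$ contradicts 1).
\end{proof}

\ssec{5.2. Lemma}
{\it If the field of fractions of $A$ is not $K$, then $L$ lies in a subalgebra of type $2$.}

\begin{proof}
Choose a finitely generated $A'\subset A$ with the same field of fractions as $A$. By Lemma 2.1, 2), the morphism $\C^m\to\operatorname{Spec}A'$ is generically finite, and its degree is at least $2$. Write the elements of a basis of $A$ as fractions of elements of $A'$. Choose a general fiber on which none of the countably many denominators vanishes. It contains points $q\ne q'$, and $a(q)=a(q')$ for all $a\in A$.

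Hence $\lambda(x)(q)=\lambda(x)(q')$ for all $x\in L$ and $\lambda\in\Xi$. By Lemma 5.1, 1), the closure of $L$ in $\hat\fg_q\oplus\hat\fg_{q'}$ meets both summands trivially. By density and linear compactness it projects onto both. So it is the graph of a continuous isomorphism.
\end{proof}

The odd part of $L$ is infinite dimensional in general. The next lemma shows that only products of boundedly many odd fields have to be controlled.

\ssec{5.3. Lemma}
{\it Let $r_0=2n(m+1)$, and let $x_1,\dots,x_r\in T$ be odd, with $r>r_0$. Let $\Alt(x_1,\dots,x_r)$ be their antisymmetrized product. Then $\overline{\Alt(x_1,\dots,x_r)f}=0$ for every $f\in\cF$.}

\begin{proof}
Fix $q$, and give degree $1$ to all $t_a-q_a$ and $\theta_j$. By skew-symmetry we may assume that the $x_i$ are distinct monomial fields. There are $n$ odd monomial fields of degree $-1$, and $2mn$ of degree $0$. All the others have positive degree. So the total degree is at least $r-2n-2mn>0$. Hence the result vanishes at $t=q$, $\theta=0$.
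\end{proof}

\ssec{5.4. Lemma}
{\it If the field of fractions of $A$ is $K$, then $L$ lies in a subalgebra of type $3$.}

\begin{proof}
Put
$$
\cA=\{f\in\cF\mid\overline{wf}\in A\text{ for all }w\in U(L)\}.
$$
By the Leibniz rule, $\cA$ is an $L$-invariant subalgebra. Also $\bar\cA\subset A\ne\cO$. It remains to show that $\cA$ is large enough.

By Lemma 5.1, 2), there is a nonzero $c\in A$ such that all coefficients of all elements of $L$ lie in $c^{-1}A$. Each $\partial_{t_a}$ is a $K$-linear combination of elements of $\bar L$. So we may also assume that $\partial_{t_a}A\subset c^{-1}A$. Then
$$
x\bigl(c^kA[\theta]\bigr)\subset c^{k-3}A[\theta]\qquad\text{for all }x\in L,\ k\ge3.
$$

By the Poincar\'e--Birkhoff--Witt theorem, $U(L)$ is spanned by the products $w_0\Alt(x_1,\dots,x_r)$, with $w_0\in U(L_{\bar0})$ and $x_i\in L_{\bar1}$. Let $f\in c^{3r_0}A[\theta]$. The reduction of $\Alt(x_1,\dots,x_r)f$ lies in $A$ if $r\le r_0$, by the inclusion above. It is zero if $r>r_0$, by Lemma 5.3. The factor $w_0$ acts on reductions through $\bar L$, which preserves $A$.

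Hence $\cA\supset c^{3r_0}A[\theta]$, and the ring of fractions of $\cA$ is $K[\theta]$.
\end{proof}

\ssec{5.5. Lemma}
{\it The subalgebras of types $1$, $2$, $3$ are proper. If $m=1$, then $\fg$ has no proper dense subalgebra.}

\begin{proof}
Type 1 is clear. Recall that $\fs$ satisfies $(*)$ by Lemma 2.1, 3). If $\fg$ were of type 2, the value $\bar x(q')$ would be determined by a finite jet of $x$ at $q$. This contradicts Lemma 3.2 for $L=\fg$. If $\fg$ were of type 3, then $\fs$ would preserve $\bar\cA$, which contradicts $(*)$.

Let $m=1$, and let $A\ne\C$ be invariant under the reduction of a dense subalgebra. The normalization of $A$ is $\C[b]$ for a polynomial $b$. By Lemma 2.1, 2), the derivative of $b$ has no zeros. So $\C[b]=\cO$, and $A$ contains a nonzero ideal of $\cO$, namely the conductor. By the same lemma, $A=\cO$. Now apply Theorem 3.1.
\end{proof}

\ssec{5.6. Summing up}
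A subalgebra which is not dense lies in one of type 1. A proper dense subalgebra lies in one of type 2 or 3, by Theorem 3.1 and Lemmas 5.2 and 5.4. Together with Lemma 5.5, this proves Main Theorem. \qed

\end{document}
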